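\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

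\begin{document}

\title{On the geometric dimension of Kuznetsov components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric dimension of a triangulated category is the least dimension of a smooth projective variety whose derived category contains it as an admissible subcategory. We prove that the Kuznetsov component of every smooth complex Fano hypersurface of dimension $n\geq 3$ and degree greater than $(n+2)/2$ has geometric dimension exactly $n$. The same holds for the orthogonal to the structure sheaf on any Fano $n$-fold with $h^{n-1,1}\neq 0$. We also show that if the derived category of a rationally connected threefold is built from components of surfaces, then its intermediate Jacobian is a product of Jacobians of curves. The proofs use the sign of the Mukai pairing to produce a fibration in rational curves, and then restrict semiorthogonal decompositions to its fibers.
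\end{abstract}
\maketitle

\section{Introduction}

Blowing up a smooth projective $n$-fold along a smooth center adds to its derived category only components which come from dimension at most $n-2$. To extract birational information from this fact, Kuznetsov \cite{K16} introduced the \emph{geometric dimension} $\gdim\cA$ of a category $\cA$. It is the least dimension of a smooth projective variety $Y$ such that $\cA$ is equivalent to an admissible subcategory of $D^b(Y)$. The components of $D^b(X)$ of geometric dimension greater than $\dim X-2$ play the role of the Griffiths component of an intermediate Jacobian. A closely related notion is due to Bernardara and Bolognesi \cite{BB}: the variety $X$ is \emph{categorically representable in dimension $m$} if $D^b(X)$ has a semiorthogonal decomposition whose components all have geometric dimension at most $m$. The basic difficulty with both notions is to prove lower bounds, since one must exclude embeddings into all varieties of a given dimension.

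The main test cases come from Fano varieties. If $X$ is a Fano variety and $-K_X=\iota H$ for a positive integer $\iota$ and a divisor $H$, the \emph{Kuznetsov component} is
$$
\Ku(X,H)=\langle \cO_X,\cO_X(H),\ldots,\cO_X((\iota-1)H)\rangle^\perp\subset D^b(X).
$$
For a complete intersection in projective space we take the hyperplane class and write $\Ku(X)$. For a hypersurface of dimension $n$ and degree $d$ this is a fractional Calabi--Yau category of dimension $(n+2)(d-2)/d$, cf.\ \cite{K19}. That number is smaller than $n$; for a cubic threefold it is $5/3$. So one may ask whether $\Ku(X)$ can be found on a variety of smaller dimension than $X$. In this paper we show that for $d>(n+2)/2$ it cannot.

\bigskip
\noindent
\textit{Convention}. Varieties are connected and defined over $\C$, and they are smooth and projective unless they are introduced as open subsets or as their bases. Admissible subcategories carry their natural dg enhancements, and functors between them, including the equivalence in the definition of $\gdim$, are dg functors. Equivalently, they are given by Fourier--Mukai kernels, cf.\ \cite{To}. In a decomposition $\langle\cA,\cB\rangle$ we have $\Hom(\cB,\cA)=0$. The Serre functor of $\cA$ is denoted by $S_\cA$. Restrictions and tensor products are derived.

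\bigskip
\noindent
Put $\sH_k(X)=\bigoplus_p H^{p+k,p}(X)$. An admissible subcategory $\cA\subset D^b(X)$ determines a direct summand $\sH_k(\cA)\subset \sH_k(X)$, the cohomological form of its Hochschild homology; see Section 2.1. Our main technical result is the following.

\begin{theorem}\label{main}
Let $X$ be a variety of dimension $n$ and let $k\geq 1$. Assume that $\sH_k(X)$ is contained in the primitive part of $H^n(X,\C)$ for some ample class. Let $\cA\subset D^b(X)$ be an admissible subcategory with $\sH_k(\cA)\neq0$, and suppose that $\cA$ is embedded as an admissible subcategory in $D^b(Y)$, where $\dim Y=k+1$.

Then a dense open subset of $Y$ has a smooth proper fibration with fibers $\PP^1$, and for each fiber $\ell$ the category $\cA$ contains a sheaf $P=\cO_\ell(j)$ such that
$$
S_\cA(P)\simeq P[k].
$$
\end{theorem}

Since $D^b(Y)$ is admissible in $D^b(Y\times\PP^m)$, the theorem gives $\gdim\cA\geq k+2$ whenever $\cA$ has no nonzero object with $S_\cA(P)\simeq P[k]$. In Section 3 we use Orlov's description of $\Ku(X,H)$ as a graded singular category \cite{Or} to turn such an object into a periodic free resolution, and we show that in many cases no such resolution exists. For hypersurfaces the outcome is as follows.

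\begin{theorem}\label{hyp}
Let $X\subset\PP^{n+1}$ be any smooth hypersurface of degree $d$, where $n\geq3$ and $3\leq d\leq n+1$. Then
$$
\gdim\Ku(X)\ \geq\ n+2-2\left\lfloor\frac{n+2}{d}\right\rfloor .
$$
In particular, $\gdim \Ku(X)=n$ if $d>(n+2)/2$.
\end{theorem}

Thus the Kuznetsov component of a cubic threefold does not embed in the derived category of any surface, and that of a quartic fourfold does not embed in the derived category of any threefold. In every degree, the fractional Calabi--Yau dimension of $\Ku(X)$ is a lower bound for its geometric dimension. Corollary \ref{ci} treats complete intersections, and Corollary \ref{indexone} shows that $\gdim\cO_X^\perp=n$ for every Fano variety of dimension $n\geq 3$ with $h^{n-1,1}\neq0$.

For threefolds we also obtain a statement about all semiorthogonal decompositions at once, Theorem \ref{jac}. If a rationally connected threefold is categorically representable in dimension two, then its intermediate Jacobian is a product of Jacobians of curves. Bernardara and Bolognesi \cite{BB} obtained this conclusion from representability in dimension one; see also \cite{BT}. It follows that no smooth cubic threefold is categorically representable in dimension two.

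Let us compare Theorem \ref{main} with earlier bounds. Additivity of Hochschild homology gives $\gdim\cA\geq k$. This is how Kuznetsov \cite{K19} bounds the dimension of a Calabi--Yau component. If $\dim Y=k$, then $Y$ has a nonzero canonical form, and a theorem of Kawatani and Okawa \cite{KO} places a skyscraper sheaf in $\cA$; for the categories above this gives $\gdim\cA\geq k+1$. For $d>(n+2)/2$ we have $k=n-2$, so these arguments leave the two values $n-1$ and $n$. To our knowledge the choice between them had not been decided, even for the cubic threefold. Our Lemma \ref{support} adapts the argument of \cite{KO}, with Atiyah classes in place of a canonical form. Restriction of semiorthogonal decompositions to fibers was developed by Kuznetsov \cite{K11} for decompositions which are linear over the base, and Pirozhkov \cite{Pi} showed that linearity is automatic for morphisms to certain bases, such as curves of positive genus. Here the fibration is not given in advance, and it is defined only on an open subset.

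\section{Proof}

\subsection{Generalities on kernels and the Mukai pairing.}

We recall some standard facts, cf.\ \cite{Ca} and \cite[Section 5.2]{Huy}. Write $v(E)=\ch(E)\sqrt{\td}$ for the Mukai vector. A functor $\Phi:D^b(X)\to D^b(Y)$ with kernel $K$ induces the map
$$
\Phi^H:H^*(X,\C)\to H^*(Y,\C),\qquad x\mapsto \mathrm{pr}_{Y*}\big(\mathrm{pr}_X^*x\cdot v(K)\big).
$$
This construction is compatible with composition and is additive in exact triangles of kernels. The map $\Phi^H$ sends $v(E)$ to $v(\Phi E)$, commutes with complex conjugation, and sends $\sH_k(X)$ to $\sH_k(Y)$. The Mukai pairing is
$$
\langle x,y\rangle=\int_X x^\vee\cdot y\cdot e^{c_1(X)/2},\qquad\text{where } x^\vee=i^mx \text{ for } x\in H^m(X,\C).
$$
If $\Psi$ is right adjoint to $\Phi$, then
\begin{equation}\label{adj}
\langle\Phi^Hx,y\rangle=\langle x,\Psi^Hy\rangle .
\end{equation}

A \emph{projector} onto an admissible subcategory $\cA\subset D^b(X)$ is an endofunctor $\Pi$ of $D^b(X)$ with values in $\cA$ which restricts to the identity of $\cA$. The projection functors of a semiorthogonal decomposition are given by kernels, and these kernels are the graded pieces of a filtration of the diagonal, cf.\ \cite{K11}. We let $\sH(\cA)$ be the image of $\Pi^H$, and we put $\sH_k(\cA)=\sH(\cA)\cap\sH_k(X)$. Two projectors onto $\cA$ satisfy $\Pi\Pi'\simeq\Pi'$, so $\sH(\cA)$ does not depend on the choice of $\Pi$.

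\begin{lemma}\label{formal}
\textup{(1)} If $D^b(X)=\langle\cA_1,\ldots,\cA_m\rangle$, then $\sH_k(X)=\bigoplus_s\sH_k(\cA_s)$ for all $k$, and $\langle\sH(\cA_t),\sH(\cA_s)\rangle=0$ for $t>s$.

\textup{(2)} An equivalence between admissible subcategories $\cA\subset D^b(X)$ and $\cA'\subset D^b(Y)$ induces an isomorphism $\sH(\cA)\to\sH(\cA')$ which preserves the subspaces $\sH_k$, complex conjugation and the Mukai pairing.
\end{lemma}

\begin{proof}
(1) The projection functors induce orthogonal idempotents whose sum is the identity. Let $\Pi_t$ be the projector onto $\cA_t$ given by the right adjoint of the inclusion. The right adjoint of $\Pi_t$ vanishes on $\cA_t^\perp$, which contains $\cA_s$ for $s<t$. Now apply \eqref{adj}.

(2) Let $\Phi:D^b(X)\to D^b(Y)$ be the left adjoint of the inclusion of $\cA$, followed by the equivalence and the inclusion of $\cA'$. The map $\Phi^H:\sH(\cA)\to\sH(\cA')$ is invertible, because the same construction applied to the inverse equivalence gives its inverse. If $\Psi$ is the right adjoint of $\Phi$, then $\Psi\Phi$ is a projector onto $\cA$. Hence $\langle\Phi^Hx,\Phi^Hy\rangle=\langle x,y\rangle$ for $x,y\in\sH(\cA)$, by \eqref{adj}.
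\end{proof}

Set $\epsilon_k=i^k(-1)^{k(k-1)/2}$, so that $\epsilon_k\,a\wedge\bar a$ is a semipositive form for every holomorphic $k$-form $a$. For $x\in\sH_k(X)$ define
$$
q(x)=(-1)^{k(k-1)/2}\,\re\,\langle x,\bar x\rangle .
$$
By Lemma \ref{formal}, the restriction of $q$ to $\sH_k(\cA)$ does not depend on the variety in which $\cA$ is embedded. We compute it in two situations.

\begin{lemma}\label{sign}
\textup{(1)} If $\dim X=n$ and $x\in\sH_k(X)$ is a nonzero primitive class of degree $n$, then $q(x)>0$.

\textup{(2)} If $\dim Y=k+1$, then $\sH_k(Y)=H^{k,0}(Y)\oplus H^{k+1,1}(Y)$. For $a\in H^{k,0}(Y)$ and $b\in H^{k+1,1}(Y)$ we have
\begin{equation}\label{qY}
q(a+b)=\frac12\int_Y c_1(Y)\cdot\epsilon_k\, a\,\bar a .
\end{equation}
\end{lemma}

\begin{proof}
(1) Write $n=k+2p$, so that $x$ has type $(p+k,p)$. We have $\langle x,\bar x\rangle=i^k(-1)^p\int_X x\bar x$, and $n(n-1)/2\equiv k(k-1)/2+p$ modulo $2$. Therefore
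$$
(-1)^{k(k-1)/2}\langle x,\bar x\rangle=i^k(-1)^{n(n-1)/2}\int_Xx\bar x,
$$
which is positive by the Hodge--Riemann relations.

(2) Since $(a+b)^\vee=i^k(a-b)$, we get
$$
(-1)^{k(k-1)/2}\langle a+b,\bar a+\bar b\rangle=\epsilon_k\int_Ya\bar b-\epsilon_k\int_Yb\bar a+\frac12\int_Yc_1(Y)\cdot\epsilon_k\,a\bar a .
$$
Now $\bar\epsilon_k=(-1)^k\epsilon_k$ and $\bar ab=(-1)^kb\bar a$. So the numbers $\epsilon_k\int a\bar b$ and $\epsilon_k\int b\bar a$ are complex conjugate, and their difference is purely imaginary. The last term is real.
\end{proof}

\begin{lemma}\label{torsion}
Let $\cC\subset D^b(Y)$ be admissible, and suppose that some point $y\in Y$ lies in the support of no object of $\cC$. Then every class in $\sH_k(\cC)$ has zero component in $H^{k,0}(Y)$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of a projector onto $\cC$. Its restriction to each $\{y'\}\times Y$ belongs to $\cC$, so the support of $K$ does not meet $Y\times\{y\}$. As $Y$ is proper, $K$ vanishes on $Y\times U$ for some Zariski open neighborhood $U$ of $y$. Hence every class in $\sH(\cC)$ restricts to zero on $U$. The component of degree $k$ of a class in $\sH_k(Y)$ is its component in $H^{k,0}(Y)$, and the restriction $H^{k,0}(Y)\to H^k(U,\C)$ is injective, cf.\ \cite[Section 3.2]{De}.
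\end{proof}

We will also use the Atiyah class $E\to E\otimes\Omega^1_Y[1]$ of an object $E\in D^b(Y)$, cf.\ \cite{BF}. It is natural in $E$, and its trace is $c_1(E)$ up to a nonzero constant. For a smooth subvariety $\ell\subset Y$, its restriction to $\ell$ followed by the map $\Omega^1_Y|_\ell\to\Omega^1_\ell$ is the Atiyah class of $E|_\ell$.

\begin{lemma}\label{atiyah}
Let $E\in D^b(\PP^1)$ and $e>0$. If the Atiyah classes of $E$ and $E(e)$ both vanish, then $E=0$.
\end{lemma}

\begin{proof}
The object $E$ is a direct sum of shifts of line bundles and torsion sheaves. By naturality the hypothesis passes to each summand $F$, so $c_1(F)=c_1(F(e))=0$. This is impossible for a line bundle. For a torsion sheaf it says that the length is zero.
\end{proof}

\subsection{Main argument}

In the next three lemmas $Y$ is a uniruled variety of dimension $k+1$ with a nonzero holomorphic $k$-form $a$, and $D^b(Y)=\langle\cA,\cB\rangle$ is an arbitrary semiorthogonal decomposition. We fix an ample line bundle $L$ on $Y$.

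\begin{lemma}\label{fibration}
There exist a dense open subset $Y^\circ\subset Y$ and a smooth proper morphism $\pi:Y^\circ\to Z^\circ$ with fibers $\PP^1$, such that the map $a\wedge:\Omega^1_Y\to K_Y$ induces an isomorphism $\Omega^1_{Y^\circ/Z^\circ}\to K_{Y^\circ}$.
\end{lemma}

\begin{proof}
Let $\pi:Y^\circ\to Z^\circ$ be the maximal rationally connected fibration, cf.\ \cite[Section IV.5]{Ko}. After shrinking $Z^\circ$, we may assume that $Z^\circ$ is smooth and that $\pi$ is smooth and proper with rationally connected fibers. The fibers have positive dimension because $Y$ is uniruled.

The sheaf $\Omega^k_{Y^\circ}$ has a filtration with quotients $\pi^*\Omega^{k-s}_{Z^\circ}\otimes\Omega^s_{Y^\circ/Z^\circ}$. A rationally connected variety has no nonzero holomorphic forms of positive degree, so the quotients with $s>0$ have no sections. Thus $a=\pi^*\sigma$ for a nonzero $k$-form $\sigma$ on $Z^\circ$. It follows that $\dim Z^\circ=k$ and that the fibers are smooth rational curves. It remains to remove the zeros of $\sigma$ from $Z^\circ$.
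\end{proof}

\begin{lemma}\label{support}
Let $\ell$ be a fiber of $\pi$ and let $E\in D^b(Y)$ be supported on $\ell$. Then the components of $E$ in $\cA$ and in $\cB$ are supported on $\ell$.
\end{lemma}

\begin{proof}
Consider the exact triangle
$$
B\to E\to A\xrightarrow{\ \delta\ }B[1],\qquad A\in\cA,\quad B\in\cB .
$$
For $t=0,1$, take the Atiyah class of $B\otimes L^t$, twist it by $L^{-t}$, and compose it with $a\wedge$. This gives two morphisms
$$
\theta_t:B\to B\otimes\Omega^1_Y[1]\to B\otimes K_Y[1].
$$
By Serre duality $\Hom(A,B\otimes K_Y[2])$ is dual to $\Hom(B,A[k-1])=0$. Hence $\theta_t[1]\circ\delta=0$.

Let $\ell'\neq\ell$ be another fiber. Then $E|_{\ell'}=0$, so $\delta|_{\ell'}$ is an isomorphism, and therefore $\theta_t|_{\ell'}=0$. By Lemma \ref{fibration}, the restriction of $a\wedge$ to $\ell'$ is the projection $\Omega^1_Y|_{\ell'}\to\Omega^1_{\ell'}$ followed by an isomorphism. Thus the Atiyah classes of $B|_{\ell'}$ and $(B\otimes L)|_{\ell'}$ vanish. Lemma \ref{atiyah} gives $B|_{\ell'}=0$, and then also $A|_{\ell'}=0$.

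We have shown that $A$ and $B$ are supported on the union of the disjoint closed sets $\ell$ and $Y\setminus Y^\circ$. Let $A'\in\cA$ and $B'\in\cB$ be their direct summands supported on $Y\setminus Y^\circ$. Since $\delta$ is an isomorphism away from $\ell$, it induces an isomorphism $A'\simeq B'[1]$. By semiorthogonality $A'=B'=0$.
\end{proof}

\begin{lemma}\label{three}
For each fiber $\ell$ of $\pi$ one of the following holds:
\begin{enumerate}
\item every object supported on $\ell$ belongs to $\cA$;
\item every object supported on $\ell$ belongs to $\cB$;
\item there is an integer $j$ with $\cO_\ell(j)\in\cA$ and $\cO_\ell(j+1)\in\cB$.
\end{enumerate}
In the last case $S_\cA(\cO_\ell(j))\simeq\cO_\ell(j)[k]$.
\end{lemma}

\begin{proof}
Let $\nu:\ell\to Y$ be the inclusion. Denote by $\Sigma_\cA$, resp.\ $\Sigma_\cB$, the set of indecomposable coherent sheaves $F$ on $\ell$ such that $\nu_*F$ belongs to $\cA$, resp.\ $\cB$.

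On an open neighborhood $V$ of $\ell$, the curve $\ell$ is the zero scheme of a regular sequence of $k$ functions pulled back from the base. Restriction to $V$ is an equivalence on the categories of objects supported on $\ell$. For such an object $E$, the Koszul resolution shows that $\nu_*\nu^*E=E\otimes\cO_\ell$ is obtained from $E$ by taking the cone of an endomorphism $k$ times. So if $E\in\cA$, then $\nu_*\nu^*E\in\cA$, and $\nu^*E$ is a direct sum of shifts of sheaves from $\Sigma_\cA$. The same holds for $\cB$.

Assume that neither (1) nor (2) holds. By Lemma \ref{support}, both $\cA$ and $\cB$ contain nonzero objects supported on $\ell$, so $\Sigma_\cA$ and $\Sigma_\cB$ are nonempty. One of the two components of $\cO_\ell$ has support equal to $\ell$, so one of the two sets contains a line bundle.

Let $F\in\Sigma_\cA$ and $G\in\Sigma_\cB$. A complex on a smooth curve is the direct sum of its shifted cohomology sheaves, so $G$ is a direct summand of $\nu^*\nu_*G$. Therefore $\Ext^\bullet_\ell(G,F)$ is a direct summand of $\Ext^\bullet_Y(\nu_*G,\nu_*F)=0$. A line bundle and a nonzero torsion sheaf have nonzero $\Ext^\bullet$ in both directions. It follows that both sets consist of line bundles, and then $F=\cO_\ell(j)$ and $G=\cO_\ell(j+1)$ for some $j$. This proves (3).

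Finally, $S_\cA$ is the Serre functor $S_Y$ of $D^b(Y)$ followed by the right adjoint $\rho$ of the inclusion of $\cA$. The normal bundle of $\ell$ is trivial, so $S_Y(\cO_\ell(m))\simeq\cO_\ell(m-2)[k+1]$. In particular $\cO_\ell(j-1)$ belongs to $S_Y(\cB)=\cA^\perp$, which is the kernel of $\rho$. Applying $\rho$ to the exact sequence
$$
0\to\cO_\ell(j-2)\to\cO_\ell(j-1)^{\oplus2}\to\cO_\ell(j)\to0
$$
we obtain $\rho(\cO_\ell(j-2)[1])\simeq\cO_\ell(j)$. Hence $S_\cA(\cO_\ell(j))\simeq\cO_\ell(j)[k]$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}}.
View $\cA$ as a subcategory of $D^b(Y)$ and write $D^b(Y)=\langle\cA,\cB\rangle$. By Lemma \ref{formal}(2) and Lemma \ref{sign}(1), the form $q$ is positive on every nonzero element of $\sH_k(\cA)\subset\sH_k(Y)$. Choose such an element $x=a+b$, where $a\in H^{k,0}(Y)$ and $b\in H^{k+1,1}(Y)$. By \eqref{qY} we have $a\neq0$ and
$$
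\int_YK_Y\cdot\epsilon_k\,a\bar a<0 .
$$
On the other hand, $\int_D\epsilon_k\,a\wedge\bar a\geq0$ for every effective divisor $D$. Hence $K_Y$ is not pseudoeffective. By the theorem of Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP}, a variety whose canonical class is not pseudoeffective is uniruled. So the three lemmas above apply to $Y$ and $a$. It remains to exclude cases (1) and (2) of Lemma \ref{three}. Let $y$ be a point of the fiber $\ell$.

In case (2) we have $\cO_y\in\cB$, so $y$ lies in the support of no object of $\cA$. Lemma \ref{torsion} then gives $a=0$, a contradiction.

In case (1) we have $\cO_y\in\cA$, so $y$ lies in the support of no object of $\cB$. Consider the class $w=c_1(L)\,a\in H^{k+1,1}(Y)$, and write $w=w_\cA+w_\cB$ with $w_\cA\in\sH_k(\cA)$ and $w_\cB\in\sH_k(\cB)$. By Lemma \ref{torsion} the class $w_\cB$ has no component in $H^{k,0}(Y)$, and so neither has $w_\cA$. Then $q(w_\cA)=0$ by \eqref{qY}, which forces $w_\cA=0$. Thus $w\in\sH(\cB)$. Since $\bar x\in\sH(\cA)$, Lemma \ref{formal}(1) gives
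$$
0=\langle w,\bar x\rangle=-i^k\int_Yc_1(L)\,a\bar a .
$$
This is impossible, because $L$ is ample and $a\neq0$. \qed

\subsection{Applications to intermediate Jacobians}

Let $X$ be a threefold with $b_1(X)=h^{3,0}(X)=0$, for instance a rationally connected one. Then $\Lambda=H^3(X,\Z)/\mathrm{torsion}$, with its intersection form, is a principally polarized Hodge structure of type $\{(2,1),(1,2)\}$. It defines the intermediate Jacobian $J(X)$.

\begin{theorem}\label{jac}
Suppose that $D^b(X)=\langle\cA_1,\ldots,\cA_m\rangle$ with $\gdim\cA_s\leq2$ for all $s$. Then $J(X)$ is isomorphic, as a principally polarized abelian variety, to a product of Jacobians of smooth curves.
\end{theorem}

\begin{proof}
We need the integral structure. Fourier--Mukai functors act on topological $K$-theory, compatibly with Mukai vectors, cf.\ \cite[Section 2]{AT}. In the Atiyah--Hirzebruch spectral sequence of $X$ we have $H^1(X,\Z)=0$, and the differential $H^3(X,\Z)\to H^6(X,\Z)$ vanishes because its image is torsion. As $H^5(X,\Q)=0$, the image of $v:K^1_{\mathrm{top}}(X)\to H^*(X,\Q)$ is exactly $\Lambda$. Consequently the projection functors preserve $\Lambda$, and
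$$
\Lambda=\bigoplus_s\Lambda_s,\qquad\Lambda_s=\Lambda\cap\sH(\cA_s),
$$
is a decomposition of Hodge structures. On $H^3(X,\C)$ the Mukai pairing is a multiple of the skew-symmetric intersection form. So the decomposition is orthogonal by Lemma \ref{formal}(1), and each $\Lambda_s$ is unimodular.

Suppose that $\Lambda_s\neq0$ and embed $\cA_s$ in $D^b(Y)$ for a surface $Y$. We have $\sH_1(X)=H^{2,1}(X)$, and these classes are primitive. By Theorem \ref{main} with $k=1$, the surface $Y$ is ruled. It is also irregular, so its Albanese map is a fibration $Y\to C$ over a smooth curve, with general fiber $\ell\simeq\PP^1$, and $H^1(Y,\Z)=H^1(C,\Z)$.

Let $\Phi$ be the functor from the proof of Lemma \ref{formal}(2), and let $\varphi(x)$ be the component of degree one of $\Phi^H(x)$. The component of degree one of the Mukai vector of a class in $K^1_{\mathrm{top}}(Y)$ is integral. Thus we obtain a homomorphism $\varphi:\Lambda_s\to H^1(C,\Z)$ which sends type $(2,1)$ to type $(1,0)$. For $x\in\sH_1(\cA_s)$ and $a=\varphi(x)$, Lemma \ref{sign} and the equality $c_1(Y)\cdot\ell=2$ give
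$$
-i\int_Xx\bar x=q(x)=\frac12\int_Yc_1(Y)\cdot i\,a\bar a=i\int_Ca\bar a .
$$
So $\varphi$ preserves the polarizations. Since $\Lambda_s$ is unimodular, $\varphi$ identifies it with an orthogonal direct summand of the Hodge structure $H^1(C,\Z)$. The Jacobian of a smooth curve is indecomposable as a principally polarized abelian variety, and hence $\varphi$ is an isomorphism.
\end{proof}

By Clemens and Griffiths \cite{CG}, the intermediate Jacobian of a smooth cubic threefold is not a product of Jacobians. We conclude:

\begin{corollary}
Every semiorthogonal decomposition of the derived category of a smooth cubic threefold has a component of geometric dimension three.
\end{corollary}

\section{Applications to Fano varieties}

\subsection{Singular categories and periodic resolutions.}

Let $X$ be a Fano variety of dimension $n$ with $-K_X=\iota H$, and let
$$
R=\bigoplus_{m\geq0}H^0(X,\cO_X(mH)).
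$$
By Kodaira vanishing, $R$ is a Gorenstein ring of dimension $n+1$ with graded canonical module $R(-\iota)$. Its spectrum is smooth away from the vertex. We use two results about the graded singular category $D^{gr}_{sg}(R)$, that is, the stable category of graded maximal Cohen--Macaulay $R$-modules. The first is Orlov's equivalence \cite{Or}
$$
\Ku(X,H)\simeq D^{gr}_{sg}(R).
$$
The second is graded Auslander--Reiten duality, cf.\ \cite{IT}: the Serre functor of $D^{gr}_{sg}(R)$ is $M\mapsto M(-\iota)[n]$.

\begin{proposition}\label{periodic}
Let $p\geq1$. Assume that one of the following holds:
\begin{enumerate}
\item $\iota<2p$;
\item $R$ is the quotient of a positively graded polynomial ring by a homogeneous regular sequence of degrees $d_1,\ldots,d_c$, and $pd_s\neq\iota$ for all $s$.
\end{enumerate}
Then no nonzero object $P$ of $\Ku(X,H)$ satisfies $S(P)\simeq P[n-2p]$, where $S$ is the Serre functor of $\Ku(X,H)$.
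\end{proposition}

\begin{proof}
Such an object corresponds to a graded maximal Cohen--Macaulay module $M$ which is not free, and whose $2p$-th syzygy is stably isomorphic to $M(-\iota)$. The minimal free resolution of $M$ is infinite, and its graded Betti numbers satisfy
\begin{equation}\label{betti}
\beta_{m+2p,\,e+\iota}(M)=\beta_{m,e}(M)\qquad\text{for all } m\geq1 \text{ and } e\in\Z.
\end{equation}
In a minimal resolution the least degree of a generator increases by at least one at each step. So \eqref{betti} implies $\iota\geq2p$, which settles case (1).

In case (2), the theorem of Gulliksen \cite{Gu} (see also \cite{Ei}) says that $\Ext_R^\bullet(M,\C)$ is a finitely generated module over a polynomial ring $\C[\chi_1,\ldots,\chi_c]$. The operator $\chi_s$ changes the bidegree $(m,e)$ by $(2,d_s)$. By \eqref{betti}, the function $2pe-\iota m$ is bounded on the set of bidegrees with $\beta_{m,e}(M)\neq0$. The operator $\chi_s$ changes this function by $2(pd_s-\iota)\neq0$, so it is nilpotent. Then $\Ext_R^\bullet(M,\C)$ is finite-dimensional, a contradiction.
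\end{proof}

\begin{theorem}\label{fano}
Let $k=n-2p\geq1$. Assume that $\sH_k(X)$ is nonzero and consists of primitive classes of degree $n$, and that one of the conditions of Proposition \ref{periodic} holds. Then $\gdim\Ku(X,H)\geq k+2$.
\end{theorem}

\begin{proof}
For an exceptional object $E$ the space $\sH(\langle E\rangle)$ is spanned by $v(E)\in\sH_0(X)$. Hence $\sH_k(\Ku(X,H))=\sH_k(X)\neq0$. Note also that $p\geq 1$, since $H^{n,0}(X)=0$. If the geometric dimension were at most $k+1$, then $\Ku(X,H)$ would embed in the derived category of a variety of dimension exactly $k+1$, after taking a product with a projective space. Theorem \ref{main} would then contradict Proposition \ref{periodic}.
\end{proof}

Suppose that $n\geq3$. A Fano variety has $H^{n-2,0}=H^{n,2}=0$. Therefore $\sH_{n-2}(X)=H^{n-1,1}(X)$, and all these classes are primitive. Taking $H=-K_X$ and $p=1$ in the theorem, we obtain:

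\begin{corollary}\label{indexone}
Let $X$ be a Fano variety of dimension $n\geq3$ with $h^{n-1,1}(X)\neq0$. Then $\gdim\cO_X^\perp=n$.
\end{corollary}

\begin{example}
Consider Fano threefolds of Picard number one. The corollary applies to those of index one and genus $2,3,4,5$. For those of index two and degree $1,2,3$, the ring $R$ is a weighted hypersurface of degree $6,4,3$ respectively, so Theorem \ref{fano} applies with $p=1$ and $\iota=2$. In index one and genus $6$ or $8$, the Kuznetsov component is usually defined as the orthogonal to an exceptional pair. Its Serre functor satisfies $S^2\simeq[4]$, resp.\ $S^3\simeq[5]$, cf.\ \cite{KP} and \cite{K04}, so no nonzero object has $S(P)\simeq P[1]$ and Theorem \ref{main} applies directly. Thus the Kuznetsov component of every smooth member of these nine families has geometric dimension three.
\end{example}

\subsection{Complete intersections.}

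Let $X\subset\PP^{n+c}$ be a smooth complete intersection of degrees $2\leq d_1\leq\ldots\leq d_c$, with $\iota=n+c+1-\sum d_s>0$. Put
$$
p=\lceil\iota/d_c\rceil,\qquad k=n-2p,
$$
and assume that $k\geq1$. By the Lefschetz theorem, $\sH_k(X)=H^{n-p,p}(X)$ and these classes are primitive. By \cite[Th\'eor\`eme 2.5]{SGA}, the primitive Hodge number $h^{n-m,m}_{\mathrm{prim}}(X)$ with $m\leq n/2$ is nonzero exactly when $m\geq p$. In particular $\sH_k(X)\neq0$. The ring $R$ is the homogeneous coordinate ring of $X$, so Theorem \ref{fano} gives the following.

\begin{corollary}\label{ci}
If $pd_s\neq\iota$ for all $s$, then $\gdim\Ku(X)\geq n-2p+2$. In particular, if $n\geq3$ and the index $\iota$ is smaller than $d_c$ and different from $d_1,\ldots,d_{c-1}$, then $\gdim\Ku(X)=n$.
\end{corollary}

\noindent\textit{Proof of Theorem \ref{hyp}}.
Here $\iota=n+2-d$ and $k=n+2-2\lceil(n+2)/d\rceil$. We have $k\geq1$ because $n\geq3$ and $d\geq3$. If $d$ does not divide $n+2$, then $pd\neq\iota$, and Corollary \ref{ci} gives the lower bound $k+2=n+2-2\lfloor(n+2)/d\rfloor$. If $d$ divides $n+2$, the asserted bound is $k$. It holds because $\sH_k(\Ku(X))\neq0$, whereas $\sH_k(Y)=0$ for $\dim Y<k$. Finally, $\gdim\Ku(X)\leq n$ by definition. \qed

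\begin{example}
Some condition on the degrees is needed in Corollary \ref{ci}. For an intersection of two quadrics in $\PP^{2g+1}$, $g\geq2$, we have $k=1$ and $\iota=2p$. In this case $\Ku(X)$ is the derived category of a hyperelliptic curve, cf.\ \cite{BO}, and its geometric dimension is $k$.
\end{example}

\subsection{The boundary case.}

When $d=(n+2)/2$ the Serre functor of $\Ku(X)$ is the shift by $k=n-2$, so it gives no obstruction. For a very general hypersurface one can use the Euler form instead.

\begin{proposition}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d=(n+2)/2\geq3$ with no nonzero primitive Hodge class in $H^n(X,\Q)$. Then $\gdim\Ku(X)=n$.
\end{proposition}

\begin{proof}
Otherwise Theorem \ref{main} gives an object $P\in\Ku(X)$ which corresponds to a sheaf $\cO_\ell(j)$ on some $Y$. Then $v(P)\neq0$, because $v(\cO_\ell(j))\neq 0$. Also $\chi(P,P)=0$, because $\ell$ deforms to a disjoint curve. We show that these two properties are incompatible.

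Put $N=n+2=2d$. By assumption $\ch(P)$ is a polynomial in the hyperplane class. So $\ch(P)=\ch f(t)$, where $t=[\cO_X(-1)]$ and $f\in\Q[t]$. The Hilbert series of $R$ shows that for every Laurent polynomial $g$
$$
\chi(g(t))=-\Res_{t=1}\frac{g(t)(1-t^d)}{(1-t)^N}\frac{dt}{t}.
$$
Let $u=u_1t+\ldots+u_Nt^N$ be the unique polynomial of this shape congruent to $f(t)(1-t^d)$ modulo $(1-t)^N$. Then $u(1)=0$. Since $P\in\Ku(X)$, we have $\chi(t^mf(t))=0$ for $0\leq m<d$. By the residue theorem $\chi(t^mf(t))$ is the residue at infinity of $t^mu(t)(1-t)^{-N}dt/t$. This residue is $\pm u_{N-m}$ plus a linear combination of $u_{N-m+1},\ldots,u_N$. Hence $u_{d+1}=\ldots=u_N=0$.

Near $t=1$ the functions $f(t^{-1})$ and $u(t^{-1})/(1-t^{-d})$ agree modulo $(1-t)^{N-1}$. As $u(1)=0$, it follows that
$$
\chi(P,P)=\chi\big(f(t^{-1})f(t)\big)=-\Res_{t=1}\frac{u(t^{-1})u(t)}{(1-t^{-d})(1-t)^N}\frac{dt}{t}.
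$$
This differential is regular at $0$ and at $\infty$. For a $d$-th root of unity $\zeta$ we have $(1-\zeta)^{2d}=(-1)^d|1-\zeta|^{2d}$. The residue theorem now gives
$$
\chi(P,P)=\frac{(-1)^d}{d}\sum_{\zeta^d=1,\ \zeta\neq1}\frac{|u(\zeta)|^2}{|1-\zeta|^{2d}} .
$$
If this is zero, then the polynomial $u(t)/t$, of degree less than $d$, vanishes at all $d$-th roots of unity. So $u=0$ and $(1-t)^{n+1}$ divides $f$. Then $\ch(P)=0$, a contradiction.
\end{proof}

\begin{remark}
The argument does not extend to varieties $Y$ of dimension $k+2$. There the positivity of $q$ can come from primitive classes in $H^{k+1,1}(Y)$, and it says nothing about $K_Y$. For a cubic fivefold, Theorem \ref{hyp} gives $\gdim\Ku(X)\geq3$, but it does not decide whether equality holds, which is Problem 25 of \cite{JS}. We also stress that our results do not imply irrationality of the hypersurfaces in Theorem \ref{hyp}. Such a deduction would need a substitute for the Jordan--H\"older property of semiorthogonal decompositions, which fails in general, cf.\ \cite{BGS}.
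\end{remark}

\end{document}
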